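\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\va}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp stability and non-uniqueness\\ for inverse problems for transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for Lipschitz stability in the
inverse source problem for a transport equation with stationary streamlines.
The result covers $BV$ velocity fields, arbitrary parts of the outflow boundary
and the critical observation time, and the stability estimate needs neither
inflow data nor an a priori bound. We deduce corresponding results for
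coefficients. We also show that uniqueness can be destroyed by an arbitrarily
small smooth perturbation which makes the streamlines depend on time.
\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^n$ be a bounded Lipschitz domain with outer unit normal $\nu$,
and put $Q=\Om\times(0,T)$. We study
\[
A(x,t)\pa_ty+H(x)\cdot\nabla y+V(x,t)y=R(x,t)f(x)\quad\text{in }Q \tag{1.1}
\]
with
\[
y(x,0)=0,\qquad x\in\Om. \tag{1.2}
\]
Our standing assumptions, with $M\ge1$ and $0\le\kappa\in L^1(0,T)$, are
\begin{gather*}
H\in (L^\infty\cap BV_{\rm loc})(\R^n;\R^n),\qquad
\|\dv H\|_{L^\infty(\R^n)}\le M, \tag{1.3}\\
M^{-1}\le A\le M,\qquad |\pa_tA|,\ |V|,\ |\pa_tV|\le M
\quad\text{in }\Om\times(0,\infty), \tag{1.4}\\
|R(x,t)|\le M,\qquad |\pa_tR(x,t)|\le\kappa(t)\quad\text{in }Q. \tag{1.5}
\end{gather*}
Every Lipschitz field on $\overline\Om$ has an extension satisfying (1.3) for
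some $M$. The coefficients $A,V$ are scalar, but $f$ and $y$ may take values in
$\R^m$ and $\R^N$, in which case $R$ is an $N\times m$ matrix.
We are concerned with two questions.

\medskip\noindent{\bf Inverse source problem}\\
The coefficients of (1.1) and a set $\Gamma\subset\pa\Om$ being known, recover
$f$ from $y|_{\Gamma\times(0,T)}$.

\medskip\noindent{\bf Inverse coefficient problem}\\
Recover $V$, $H$ or both from $a$ and $u|_{\Gamma\times(0,T)}$, where
\[
\pa_tu+H(x)\cdot\nabla u+V(x)u=0\quad\text{in }Q,\qquad u(\cdot,0)=a. \tag{1.6}
\]

These problems have mostly been treated by Carleman estimates, following
Bukhgeim and Klibanov [7]; see Gaitan and Ouzzane [14], Klibanov and
Pamyatnykh [17], Lai and Li [18], and Machida and Yamamoto [19].
Our starting point is G\"olgeleyen and Yamamoto [15]. For $A=1$ and
$H\in C^1(\overline\Om)$, they assume that some $\psi\in C^2(\overline\Om)$
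satisfies
\[
\mu_0:=\min_{\overline\Om}H\cdot\nabla\psi>0,\qquad
T>\frac{\max\psi-\min\psi}{\mu_0}. \tag{1.7}
\]
Their Theorem 1 gives H\"older stability from the outflow data under an a priori
bound, and Lipschitz stability if the inflow is also measured or is zero.

Floridia and Takase [11] use arc length along the streamlines as the weight.
They need a $C^2$ field without zeros whose streamlines have finite length and
whose entrance time belongs to $C(\overline\Om)\cap H^2(\Om)$. Their field may
depend on $t$, but a structural hypothesis forces it to have the form
$c(x,t)H(x)$ with $c>0$, so that their equation reduces to (1.1).
Cannarsa, Floridia and Yamamoto [9] use piecewise smooth weights for $C^1$ fields
without zeros, under a condition on a directed graph, with large $T$ and data on
all of $\pa\Om$. With data on a part of the outflow boundary, local conditional
H\"older estimates are proved in [8] and [12].

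All these conditions are sufficient ones. Here we find the exact condition, and
we show that the structural hypothesis of [11] and [12] cannot be dropped.

\medskip
We put
\[
\pa\Om_\pm=\{x\in\pa\Om;\ \pm H\cdot\nu>0\},\qquad d\mu=|H\cdot\nu|\,dS,
\]
where $H$ stands for its interior trace. Let $X_r(x)$, $r\in\R$, be the regular
Lagrangian flow of $H$ (Ambrosio [1]); for Lipschitz $H$ it is the ordinary flow.
For $x\in\Om$, let $I_x$ be the component of $\{r;\ X_r(x)\in\Om\}$ containing
$0$, and let $s_+(x)=\sup I_x$. If $s_+(x)<\infty$, we define the exit point and
the travel time by
\[
e(x)=X_{s_+(x)}(x),\qquad \tau(x)=t(s_+(x)),\qquad\text{where }
t'(r)=A(X_r(x),t(r)),\ t(0)=0.
\]
Otherwise we put $\tau(x)=\infty$. Thus $\tau=s_+$ if $A=1$.
For a Borel set $\Gamma\subset\pa\Om_+$, the visible set and the critical time
are
\[
\Om_{\Gamma,T}=\{x\in\Om;\ \tau(x)<T,\ e(x)\in\Gamma\},\qquad
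T_*=\operatorname*{ess\,sup}_{\Om}\tau. \tag{1.8}
\]
The following cases, with $A=1$, illustrate the definition.

\noindent{\bf Case 1.} Under (1.7), integrating $H\cdot\nabla\psi$ along the flow
gives $T_*\le(\max\psi-\min\psi)/\mu_0<T$.

\noindent{\bf Case 2.} Let $\Om$ be the unit disc centred at $(0,1)$ and
$H=(-x_2,x_1)$. Then $T_*=\pi$. The field vanishes at a boundary point, which is
excluded in [9], [11] and [15].

\noindent{\bf Case 3.} For the discontinuous shear
$H=(\operatorname{sign}x_2,0)$ in the unit disc, $T_*=2$.

\medskip
We call $y\in L^1(Q)$ a \emph{solution} of (1.1)--(1.2) if, for almost every
$x\in\Om$, the function $Y(r,t)=y(X_r(x),t)$ is a weak solution of
\[
A\pa_tY+\pa_rY+VY=Rf\quad\text{in }I_x\times(0,T),\qquad Y(\cdot,0)=0,
\]
with $A,V,R,f$ evaluated at $X_r(x)$. Other initial values are treated in the
same way, and boundary values are limits at the ends of $I_x$. We check in
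Section 2 that this class contains all $W^{1,1}(Q)$ solutions, with their usual
traces, and all bounded distributional solutions with bounded data.

Let $1\le p<\infty$. We write $\|\cdot\|_{p,\Gamma}$ for the norm of
$L^p(\Gamma\times(0,T);d\mu\,dt)$, and put $\|\pa_ty\|_{p,\Gamma}=\infty$ if the
trace has no weak time derivative in this space.

\begin{theorem}
Assume {\rm(1.3)--(1.5)} and let $\Gamma\subset\pa\Om_+$ be a Borel set.

\noindent{\rm(i)} Suppose that, for some $r_0>0$,
\[
|R(x,0)\xi|\ge r_0|\xi|\quad\text{for all $\xi\in\R^m$ and a.e. }
x\in\Om_{\Gamma,T}. \tag{1.9}
\]
Then, with $C=C(M,T,\kappa,r_0)$, every solution of {\rm(1.1)--(1.2)} with
$f\in L^p(\Om)$ satisfies
\[
\|f\|_{L^p(\Om_{\Gamma,T})}\le C\|\pa_ty\|_{p,\Gamma}. \tag{1.10}
\]

\noindent{\rm(ii)} For $f\in L^p(\Om)$, the unique solution of
{\rm(1.1)--(1.2)} with
\[
y=0\quad\text{on }\pa\Om_-\times(0,T) \tag{1.11}
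\]
satisfies $\|\pa_ty\|_{p,\Gamma}\le C(M,T,\kappa)\|f\|_{L^p(\Om_{\Gamma,T})}$.
It vanishes on $\Gamma\times(0,T)$ if $f=0$ in $\Om_{\Gamma,T}$.

\noindent{\rm(iii)} An estimate $\|f\|_{L^p(\Om)}\le C\|\pa_ty\|_{p,\Gamma}$
holds for all $f,y$ as in {\rm(ii)} if and only if
$|\Om\setminus\Om_{\Gamma,T}|=0$ and {\rm(1.9)} holds for some $r_0>0$.
For $\Gamma=\pa\Om_+$, the first condition is equivalent to $T\ge T_*$.
\end{theorem}

By Case 1, part (i) turns the conditional H\"older estimate of
[15, Theorem 1 (i)] into an unconditional Lipschitz estimate from the same data.
It remains valid at $T=T_*$. By (ii), uniqueness fails for every $T<T_*$, and the
set $\Om_{\Gamma,T}$ in (1.10) cannot be enlarged. The constant does not involve
$\Om$ or $\Gamma$, and it involves $H$ only through the bound on $\dv H$.

For the coefficients we obtain the following.

\begin{theorem}
For $j=1,2$, let $H_j$ satisfy {\rm(1.3)}, let $\|V_j\|_{L^\infty(\Om)}\le M$,
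and let $u_j:Q\to\R^N$ solve {\rm(1.6)} with $H_j,V_j$ and the same $a$. Define
$\pa\Om_\pm$, $\mu$ and $\Om_{\Gamma,T}$ by $H_1$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $N=1$, $H_1=H_2$, $|a|\ge r_0>0$, and $u_2$ satisfies the bounds
{\rm(1.5)};
\item[\rm(b)] $N=n$, $V_1=V_2$, and $|\det\nabla a|\ge r_0>0$;
\item[\rm(c)] $N=n+1$, and $|\det(\nabla a,a)|\ge r_0>0$.
\end{itemize}
In {\rm(b)} and {\rm(c)} assume also that $u_2\in W^{1,1}(Q)$ and that the matrix
$(\nabla u_2,u_2)$ satisfies {\rm(1.5)}. Then, with $C=C(n,M,T,\kappa,r_0)$,
\[
\|H_1-H_2\|_{L^p(\Om_{\Gamma,T})}+\|V_1-V_2\|_{L^p(\Om_{\Gamma,T})}
\le C\|\pa_t(u_1-u_2)\|_{p,\Gamma}.
\]
If $u_1=u_2$ on $\pa\Om_-\times(0,T)$, then the two sides are comparable.
\end{theorem}

For a potential flow one measurement is enough, as was shown in
[15, Theorem 3]. We determine the exact time for this problem too. Consider
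\[
\pa_t\rho_j+\dv(\rho_j\nabla d_j)=0\quad\text{in }Q,\qquad
\rho_j(\cdot,0)=a,\qquad j=1,2. \tag{1.12}
\]

\begin{theorem}
Let $\pa\Om$ be smooth, $\|d_1\|_{C^2(\overline\Om)}\le M$ and
$|\nabla d_1|\ge\delta_0>0$. Define $\pa\Om_\pm$, $\mu$ and $T_*$ by
$H=\nabla d_1$.

\noindent{\rm(i)} Let $T\ge T_*$, $|a|\ge r_0>0$, $d_2\in C^2(\overline\Om)$ and
$d_1=d_2$ on $\pa\Om$. Let $\rho_1,\rho_2$ solve {\rm(1.12)}, where
$\rho_2\in W^{1,1}(Q)$ and $(\nabla\rho_2,\rho_2)$ satisfies {\rm(1.5)}. Then,
with $C=C(\Om,M,T,\kappa,r_0,\delta_0)$,
\[
\|d_1-d_2\|_{H^2(\Om)}\le C\bigl(\|\pa_t(\rho_1-\rho_2)\|_{2,\pa\Om_+}
+\|\pa_\nu(d_1-d_2)\|_{L^2(\pa\Om_+)}\bigr).
\]

\noindent{\rm(ii)} If $T<T_*$, there is a non-empty open set $U\subset\Om$ such
that, whenever $d_2-d_1\in C_0^\infty(U)$, solutions of {\rm(1.12)} which agree
on $\pa\Om_-\times(0,T)$ also agree on $\pa\Om_+\times(0,T)$.
\end{theorem}

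In [15], $T$ has to exceed $(\max d-\min d)/\delta_0^2$ for all admissible $d$,
and both the inflow and the Neumann data on all of $\pa\Om$ are prescribed.

Through $A$, Theorem 1 allows the speed to vary in time. It is natural to expect
that the direction may vary as well, provided that all particles leave $\Om$
early enough. Our last result disproves this, even for $R=1$, $V=0$ and
observation on the whole boundary for all time.

\begin{theorem}
Let $n\ge2$, $0\not\equiv H_0\in C^\infty(\overline\Om;\R^n)$, $l\in\mathbb N$
and $\ep>0$. There are $C^\infty$ functions $H(x,t)$, $y(x,t)$ and
$f(x)\not\equiv0$ such that $H-H_0$, $y$ and $f$ vanish for $x$ outside a fixed
compact subset of $\Om$,
\[
\|H-H_0\|_{C^l(\overline\Om\times[0,\infty))}<\ep,
\]
and
\[
\pa_ty+H(x,t)\cdot\nabla y=f(x)\quad\text{in }\Om\times(0,\infty),\qquad
y(\cdot,0)=0.
\]
\end{theorem}

If $H_0$ satisfies (1.7), then for small $\ep$ so does $H(\cdot,t)$, uniformly in
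$t$. Moreover, multiplication by $e^{-y}$ maps the solutions of
$\pa_tu+H\cdot\nabla u+Vu=0$ onto those with $V+f$ in place of $V$, and changes
neither initial nor boundary values. Hence for this $H$ even the collection of
all measurements does not determine $V(x)$. We do not characterize the
time-dependent fields for which uniqueness holds.

Theorem 1 is proved by reduction to Volterra equations along characteristics.
This idea is classical (Belinskij [4], Romanov [20, Chapter 5]). To obtain $L^p$
estimates without transversality or smoothness, we use measurable streamline
coordinates. For Lipschitz fields such coordinates are known, see Arlotti,
Banasiak and Lods [3]; related trace results for rough fields are in [5] and
[10]. In Theorem 3 we take from [15] the idea of using the unknown potential as a
Carleman weight. The infinite sequence of oscillating layers in the proof of
Theorem 4 is modelled on Boman's example for weighted Radon transforms [6] and on
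Cohen's examples for the Cauchy problem (see [16, Section 8.9]). In our case the
weight is $1$, and the cancellation has to be produced by the flow.

Section 2 contains the coordinates and the basic one-dimensional estimate.
Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4, and Theorem 4
in Section 5, which is independent of the others. The coordinates are constructed
in the Appendix.

\section{Streamline coordinates and key estimate}

We use three facts on the flow of a field satisfying (1.3); see [1] and [2].
\begin{itemize}
\item[(F1)] For a.e.\ $x$, $X_\cdot(x)$ is an integral curve of $H$ with
$X_0(x)=x$. For each $r$, we have $X_{\cdot+r}(x)=X_\cdot(X_r(x))$ for a.e.\ $x$,
and for Borel $g\ge0$,
\[
\int_{\R^n}g(X_r(x))\exp\Bigl(\int_0^r\dv H(X_q(x))\,dq\Bigr)dx
=\int_{\R^n}g\,dx.
\]
\item[(F2)] Let a finite measure on $C(\R;\R^n)$ be concentrated on integral
curves of $H$, and let its marginal at time $r$ be at most $C(r)\,dx$, with
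$C(r)$ locally bounded. Then $\gamma=X_\cdot(\gamma(0))$ for almost every curve
$\gamma$.
\item[(F3)] If $w,g\in L^\infty(\R^n)$ and $H\cdot\nabla w=g$ in distributions,
then for a.e.\ $x$ the function $r\mapsto w(X_r(x))$ has the weak derivative
$g(X_r(x))$.
\end{itemize}

\begin{lemma}
There are measurable maps $\ell:\pa\Om_+\to(0,\infty]$ and
$\Phi:\pa\Om_+\times[0,\infty)\to\R^n$ with the following properties. For
$\mu$-a.e.\ $b$, $\Phi(b,\cdot)$ is an integral curve of $-H$ starting at $b$. It
lies in $\Om$ for $0<s<\ell(b)$, and on $\pa\Om$ at $s=\ell(b)$ if
$\ell(b)<\infty$. For Borel $g\ge0$,
\[
\int_{\{s_+<\infty\}}g\,dx=\int_{\pa\Om_+}\int_0^{\ell(b)}g(\Phi(b,s))
\exp\Bigl(-\int_0^s\dv H(\Phi(b,q))\,dq\Bigr)ds\,d\mu(b). \tag{2.1}
\]
For a.e.\ $(b,s)$ with $0<s<\ell(b)$,
\[
X_r(\Phi(b,s))=\Phi(b,s-r)\quad\text{for all }r\le s, \tag{2.2}
\]
and hence $s_+(\Phi(b,s))=s$ and $e(\Phi(b,s))=b$.
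\end{lemma}

The proof is given in the Appendix. By (2.1), a property which holds a.e.\ in
$\Om$ holds at $\Phi(b,s)$ for a.e.\ $(b,s)$. We use this without further
comment.

We now justify what was said about solutions in Section 1.

(a) The equation on $I_x\times(0,T)$ has coefficients which are Lipschitz in $t$,
and it is solved by characteristics, as written out below. So $Y$ has limits at
the finite ends of $I_x$. By Lemma 1 for $H$ and for $-H$, these limits define
functions on $\pa\Om_\pm\times(0,T)$. Solving with zero initial and inflow values
and evaluating at $r=0$, we get a function with
$|y(x,t)|\le C\int_0^{MT}(1_\Om|f|)(X_{-s}(x))\,ds$. By (F1), it belongs to
$L^1(Q)$ and is the unique solution of (1.1), (1.2) and (1.11).

(b) Let $y\in W^{1,1}(Q)$, and choose $y_j\in C^1(\overline Q)$ with
$\sum_j\|y_j-y\|_{W^{1,1}(Q)}<\infty$. Then also
$\sum_j\|y_j-y\|_{L^1(\pa Q)}<\infty$. By (F1), for a.e.\ $x$ the functions
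$y_j(X_r(x),t)$ converge to $Y$ in $W^{1,1}$ on bounded parts of
$I_x\times(0,T)$. Hence $\pa_rY=H\cdot\nabla y$, and, by Lemma 1, the initial and
boundary values of $Y$ are the usual traces of $y$.

(c) For a bounded distributional solution with bounded data, apply (F3) to
$w=\chi(x)\int_0^Ty(x,t)\phi(t)\,dt$, where $\chi\in C_0^1(\Om)$ and
$\phi\in C_0^1([0,T))$ run through countable dense families. This gives the weak
equation on $I_x\times(0,T)$ for a.e.\ $x$.

\medskip
Next we fix $b\in\pa\Om_+$ outside a null set. We write $\ell=\ell(b)$,
$A(s,t)=A(\Phi(b,s),t)$, and likewise for $V,R,f$. We extend $A,V$ to $t<0$ by
their values at $t=0$, and put $A=1$, $V=0$ for $s\ge\ell$. The characteristic
which arrives at $b$ at time $t$ is given by
\[
\pa_s\theta(s,t)=-A(s,\theta(s,t)),\qquad\theta(0,t)=t.
\]
By (1.4) and Gronwall's inequality, for $0\le s\le MT$ the difference quotients
of $-\theta$ in $s$ and of $\theta$ in $t$ lie between $C^{-1}$ and $C$, where
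$C=C(M,T)$. The set $\{\theta=0\}$ is the graph of a strictly increasing function
$t=\tau(s)$, and $\tau(s)=\tau(\Phi(b,s))$ for a.e.\ $s<\ell$ by (2.2). Its
inverse $\sigma$ satisfies $C^{-1}\le\sigma'\le C$ on $[0,T]$ and
$\sigma(T)\le MT$. Also
\[
0\le\theta(s,t)\le C(t-\tau(s))\quad\text{for }\tau(s)\le t\le T. \tag{2.3}
\]
We put $\ell_t=\min\{\ell,\sigma(t)\}$ and
\[
K(s,t)=R(s,\theta(s,t))\exp\Bigl(-\int_0^sV(q,\theta(q,t))\,dq\Bigr),\qquad
(\mathcal If)(t)=\int_0^{\ell_t}K(s,t)f(s)\,ds.
\]

Let $y$ solve (1.1)--(1.2), and extend $y$ and $R$ by zero to $t<0$. For
a.e.\ $t\in(0,T)$, the function $Z(s)=y(\Phi(b,s),\theta(s,t))$ satisfies
$Z'=VZ-Rf$ on $(0,\ell)$. If $\sigma(t)<\ell$, then $Z(\sigma(t))=0$ by (1.2). If
$\sigma(t)>\ell$ and (1.11) holds, then $Z(\ell)=0$. Therefore
\[
y(b,t)=(\mathcal If)(t)\quad\text{for a.e. }t<\tau(\ell_T),
\text{ and for a.e. $t<T$ under (1.11)}. \tag{2.4}
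\]
The inflow thus has no effect at $b$ before the time $\tau(\ell_T)$. The next
lemma shows that the data up to this time suffice.

\begin{lemma}
Let $f\in L^p(0,\ell_T)$ and $0<T'\le T$. Then $\mathcal If\in W^{1,p}(0,T)$ and
\[
\|(\mathcal If)'\|_{L^p(0,T')}\le C(M,T,\kappa)\|f\|_{L^p(0,\ell_{T'})}. \tag{2.5}
\]
If $|R(s,0)\xi|\ge r_0|\xi|$ for all $\xi$ and a.e.\ $s<\ell_T$, then
\[
\|f\|_{L^p(0,\ell_{T'})}\le C(M,T,\kappa,r_0)
\|(\mathcal If)'\|_{L^p(0,\tau(\ell_{T'}))}. \tag{2.6}
\]
\end{lemma}

\noindent{\bf Proof.}
For a.e.\ $s$, the function $K(s,\cdot)$ is absolutely continuous on
$[\tau(s),T]$, and $|\pa_tK(s,t)|\le C(1+\kappa(\theta(s,t)))$. Insert
$K(s,t)=K(s,\tau(s))+\int_{\tau(s)}^t\pa_tK(s,t')\,dt'$ into $\mathcal If$ and
use Fubini's theorem. We find that $\mathcal If$ is absolutely continuous and
\[
(\mathcal If)'=\mathcal Df+\mathcal Kf, \tag{2.7}
\]
where
\[
(\mathcal Df)(t)=1_{\{\sigma(t)<\ell\}}\,\sigma'(t)K(\sigma(t),t)f(\sigma(t)),
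\qquad(\mathcal Kf)(t)=\int_0^{\ell_t}\pa_tK(s,t)f(s)\,ds.
\]
Let $\alpha\ge0$. By (2.3),
\[
e^{-\alpha(t-\tau(s))}|\pa_tK(s,t)|
\le C(1+\kappa(\theta(s,t)))e^{-\alpha\theta(s,t)/C}.
\]
Since $\theta$ is bi-Lipschitz in each variable, the integral of the right-hand
side over $\tau(s)\le t\le T$, either in $s$ or in $t$, is at most
\[
\omega(\alpha):=C\int_0^T(1+\kappa(q))e^{-\alpha q/C}dq.
\]
Schur's test gives
\[
\|e^{-\alpha t}\mathcal Kf\|_{L^p(0,T')}
\le\omega(\alpha)\|e^{-\alpha\tau}f\|_{L^p(0,\ell_{T'})}.
\]
The matrix $K(s,\tau(s))$ is $R(s,0)$ times a scalar between $C^{-1}$ and $C$.
Substituting $t=\tau(s)$ in $\mathcal Df$ and taking $\alpha=0$, we obtain (2.5).
Under the lower bound on $R(s,0)$, the same substitution yields
\[
\|e^{-\alpha t}(\mathcal If)'\|_{L^p(0,\tau(\ell_{T'}))}
\ge(C^{-1}r_0-\omega(\alpha))\|e^{-\alpha\tau}f\|_{L^p(0,\ell_{T'})}.
\]
As $\omega(\alpha)\to0$ for $\alpha\to\infty$, this proves (2.6).
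\hfill$\square$

\section{Proofs of Theorems 1 and 2}

\noindent{\bf Proof of Theorem 1.}
By Lemma 1, up to null sets, $\Phi(b,s)\in\Om_{\Gamma,T}$ exactly when
$b\in\Gamma$ and $s<\ell_T(b)$. Since $\ell_T\le MT$, formula (2.1) gives
\[
e^{-M^2T}\|f\|^p_{L^p(\Om_{\Gamma,T})}
\le\int_\Gamma\int_0^{\ell_T(b)}|f(\Phi(b,s))|^p\,ds\,d\mu(b)
\le e^{M^2T}\|f\|^p_{L^p(\Om_{\Gamma,T})}. \tag{3.1}
\]

(i) We may assume $\|\pa_ty\|_{p,\Gamma}<\infty$. For a.e.\ $b\in\Gamma$,
(2.4) and (2.6) imply
\[
\|f(\Phi(b,\cdot))\|_{L^p(0,\ell_T(b))}\le C\|\pa_ty(b,\cdot)\|_{L^p(0,T)}.
\]
Integrating the $p$-th power over $\Gamma$ and using (3.1), we obtain (1.10).

(ii) Now (2.4) holds on all of $(0,T)$, and both assertions follow from (2.5) and
(3.1).

(iii) Sufficiency is contained in (i). If $|\Om\setminus\Om_{\Gamma,T}|>0$, then
by (ii) a non-zero $f$ carried by this set has zero data.

Suppose that (1.9) fails for every $r_0$, and let $\ep>0$. Using a countable
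dense set of unit vectors, we find $|\xi|=1$ and a set $S\subset\Om_{\Gamma,T}$
of positive measure on which $|R(x,0)\xi|<\ep$. Put
\[
f_j(x)=1_S(x)\cos(js_+(x))\,\xi,
\]
and let $y_j$ be the solution from (ii). By (2.1),
$\|f_j\|^p_{L^p(\Om)}\to c_p|S|$, where $c_p>0$ is the mean value of $|\cos|^p$.
The functions $\mathcal Kf_j$ of $(b,t)$ are uniformly bounded, and they tend to
zero a.e.\ by the Riemann--Lebesgue lemma. Hence (2.7) and (3.1) give
\[
\|\pa_ty_j\|_{p,\Gamma}\le C\ep\|f_j\|_{L^p(\Om)}+o(1),\qquad j\to\infty,
\]
with $C$ independent of $\ep$. So no Lipschitz estimate holds.

Finally, by Lemma 1, $e(x)\in\pa\Om_+$ for a.e.\ $x$ with $\tau(x)<\infty$. The
set $\{\tau=T\}$ is null because $\tau(s)$ is strictly increasing. Thus
$|\Om\setminus\Om_{\pa\Om_+,T}|=0$ is equivalent to $T\ge T_*$.
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem 2.}
The function $y=u_1-u_2$ has zero initial value and solves
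\[
\pa_ty+H_1\cdot\nabla y+V_1y=-(\nabla u_2)(H_1-H_2)-u_2(V_1-V_2).
\]
If $H_1\ne H_2$, we use here remark (b) of Section 2 for $u_2$ and the flow of
$H_1$. This is (1.1) with $R=-u_2$, $R=-\nabla u_2$ and $R=-(\nabla u_2,u_2)$ in
the three cases. In each case $R(\cdot,0)$ is a square matrix with
$|R(\cdot,0)|\le M$ and $|\det R(\cdot,0)|\ge r_0$, so that (1.9) holds with a
constant depending on $n,M,r_0$. Theorem 1 (i) and (ii) give the assertions.
\hfill$\square$

\section{Proof of Theorem 3}

We need a standard Carleman estimate for the Laplacian (compare Fursikov and
Imanuvilov [13] and [15, Lemma 4]). We include the proof in order to keep track
of the boundary term and of the constants.

\begin{lemma}
There are $\lambda,\alpha_0,C>0$, depending only on $n,M,\delta_0$, such that
$\va=e^{\lambda d_1}$ satisfies
\[
\int_\Om|\nabla f|^2e^{2\alpha\va}dx
\le\frac C\alpha\int_\Om|\Delta f|^2e^{2\alpha\va}dx
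+C\int_{\pa\Om_+}|\pa_\nu f|^2e^{2\alpha\va}dS
\]
for all $\alpha\ge\alpha_0$ and all $f\in C^2(\overline\Om)$ vanishing on
$\pa\Om$.
\end{lemma}

\noindent{\bf Proof.}
Put $g=e^{\alpha\va}f$, $q=2\lambda^2\va|\nabla d_1|^2\in C^1(\overline\Om)$ and
\[
L_1g=\Delta g+\alpha^2|\nabla\va|^2g,\qquad
L_2g=-2\alpha\nabla\va\cdot\nabla g-\alpha qg.
\]
Then $L_1g+L_2g=e^{\alpha\va}\Delta f+\alpha(\Delta\va-q)g$. Integration by parts
gives
\begin{align*}
\int_\Om L_1g\,L_2g\,dx
={}&\alpha\int_\Om\bigl[2\va''(\nabla g,\nabla g)+(q-\Delta\va)|\nabla g|^2\bigr]dx\\
&+\alpha^3\int_\Om\bigl[2\va''(\nabla\va,\nabla\va)
+(\Delta\va-q)|\nabla\va|^2\bigr]g^2dx\\
&+\alpha\int_\Om g\nabla q\cdot\nabla g\,dx
-\alpha\int_{\pa\Om}\pa_\nu\va\,|\pa_\nu g|^2dS.
\end{align*}
Since $\va''=\va(\lambda^2\nabla d_1\otimes\nabla d_1+\lambda d_1'')$, the two
brackets are at least $\va(\lambda^2\delta_0^2-C\lambda)|\nabla g|^2$ and
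$\va^3(\lambda^4\delta_0^4-C\lambda^3)$. Fix $\lambda$ so that both factors are
positive. We have $2L_1gL_2g\le(L_1g+L_2g)^2$, and $\pa_\nu\va\le0$ outside
$\pa\Om_+$. For large $\alpha$ the lower order terms are absorbed, and
\[
\int_\Om(\alpha|\nabla g|^2+\alpha^3g^2)\,dx
\le C\int_\Om|\Delta f|^2e^{2\alpha\va}dx
+C\alpha\int_{\pa\Om_+}|\pa_\nu g|^2dS.
\]
The lemma follows from $e^{\alpha\va}\nabla f=\nabla g-\alpha g\nabla\va$.
\hfill$\square$

\medskip\noindent{\bf Proof of Theorem 3.}\\
{\bf First Step.}
We prove (i). For $f=d_1-d_2$ and $y=\rho_1-\rho_2$ we have
\[
\pa_ty+\nabla d_1\cdot\nabla y+(\Delta d_1)y
=-\rho_2\Delta f-\nabla\rho_2\cdot\nabla f,\qquad y(\cdot,0)=0.
\]
Since $T\ge T_*$, we have $\ell_T(b)=\ell(b)$ for a.e.\ $b$. By (2.4),
$y(b,\cdot)=\mathcal I_1\Delta f+\mathcal I_2\nabla f$ on $(0,\ell(b))$, where
$\mathcal I_1$ and $\mathcal I_2$ correspond to $R=-\rho_2$ and
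$R=-\nabla\rho_2$. Apply (2.6) to $\mathcal I_1$ and (2.5) to $\mathcal I_2$. For
every $L\le\ell(b)$ we get
\[
\int_0^L|\Delta f(\Phi(b,s))|^2ds\le C\int_0^T|\pa_ty(b,t)|^2dt
+C\int_0^L|\nabla f(\Phi(b,s))|^2ds. \tag{4.1}
\]
The function $s\mapsto e^{2\alpha\va(\Phi(b,s))}$ decreases, so its superlevel
sets are intervals $(0,L)$. We integrate (4.1) over the levels between $0$ and
$\max e^{2\alpha\va}$, and then over $b$. By (3.1),
\[
\int_\Om|\Delta f|^2e^{2\alpha\va}dx\le Ce^{C\alpha}\|\pa_ty\|^2_{2,\pa\Om_+}
+C\int_\Om|\nabla f|^2e^{2\alpha\va}dx,
\]
with $C$ independent of $\alpha$. We insert Lemma 3 and fix $\alpha$ so large
that the term with $C/\alpha$ is absorbed. Since
$\|f\|_{H^2(\Om)}\le C\|\Delta f\|_{L^2(\Om)}$ for $f\in H^2\cap H^1_0$, part (i)
follows.

\noindent{\bf Second Step.}
Let $T<T_*$. The set $U=\{\tau>T\}$ is non-empty, and it is open because the flow
of $\nabla d_1$ is continuous. The arcs $\Phi(b,s)$, $0<s<\min\{\ell(b),T\}$, do
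not meet $U$. If $d_2-d_1\in C_0^\infty(U)$, they are therefore also streamlines
for $d_2$, and $\Delta d_1=\Delta d_2$ on them. The value $\rho_j(b,t)$, $t<T$,
is obtained from the initial or the inflow value by solving the same ordinary
differential equation along such an arc. This proves (ii).
\hfill$\square$

\section{Proof of Theorem 4}

The source will consist of infinitely many thin layers, each oscillating in
$x_2$. While a particle crosses what remains of a layer, the flow moves it
sideways by one period, so that it collects almost nothing. The small error is
cancelled in the next layer. The notation of this section is independent of that
of Section 2.

\medskip\noindent{\bf First Step: reduction.}
We straighten $H_0$ near an interior point where it does not vanish, and dilate
$x$ and $t$. This reduces the theorem to the case $H_0=(1,0,\dots,0)$ in a
neighbourhood of $[-1,0]\times[-2,2]^{n-1}$. It suffices to treat $n=2$ with
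$H=(1,h)$. Indeed, for $n\ge3$ we multiply $f$ and $y$ by a cut-off function of
$(x_3,\dots,x_n)$, and $h$ by another one which equals $1$ on the support of the
first.

Let $B=[-1,0]\times[-2,2]$ and $D=\{(s,\sigma,q)\in\R^3;\ s\ge\sigma\}$. We shall
construct a smooth $f\not\equiv0$ supported in $B$, and $w\in C^\infty(D)$
vanishing for $(s,q)\notin B$, such that $\|w\|_{C^{l+1}(D)}$ is as small as we
wish and
\[
\int_\sigma^\infty f\bigl(s,q+w(s,\sigma,q)\bigr)\,ds=0
\quad\text{for all }\sigma,q\in\R. \tag{5.1}
\]
This implies the theorem. In fact, the map
\[
(s,\sigma,q)\mapsto(x_1,x_2,t)=(s,\ q+w(s,\sigma,q),\ s-\sigma)
\]
is a diffeomorphism of $D$ onto $\R^2\times[0,\infty)$. It carries $\pa_s$ to
$\pa_t+\pa_1+h\pa_2$, where $h=\pa_sw$ is small in $C^l$ and vanishes for
$x\notin B$. The function
\[
y=\int_\sigma^sf\bigl(s',q+w(s',\sigma,q)\bigr)\,ds'
\]
is smooth, solves the equation and vanishes at $t=0$. It vanishes for $x_1\le-1$
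and for $|x_2|\ge2$ because of the supports of $f$ and $w$, and for $x_1\ge0$
because of (5.1).

We call a sequence $(\phi_k)$ of smooth functions \emph{tame} if
$\sup|\pa^\beta\phi_k|\le k^{C_\beta}$, and \emph{negligible} if
$\sup|\pa^\beta\phi_k|\le e^{C_\beta k-k^2}$, for every multi-index $\beta$.
Below $k\ge k_0$, where $k_0$ is large. The constants $C_\beta$ depend neither on
$k$ nor on $k_0$.

\medskip\noindent{\bf Second Step: an invisible layer without compact support.}
Let $s_k$ be the midpoint of $I_k=(-\frac1k,-\frac1{k+1})$, and put
\[
\delta_k=|I_k|=\frac1{k(k+1)},\qquad z_k=2-\frac1{k+1},\qquad p_k=2\pi\,2^{-k}.
\]
Then $z_{k-1}=z_k-\delta_k$. For large $k_0$ we have $p_k\le\delta_k/12$ and
$(k^5-1)\delta_k/4\ge k^2$. Choose tame functions $\psi_k:\R\to[0,1]$ with
$\psi_k(z)=0$ for $|z|\le z_k-\frac34\delta_k$ and $\psi_k(z)=1$ for
$|z|\ge z_k-\frac12\delta_k$. Define
\[
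c_k=e^{-k^2\psi_k},\qquad F_k(s)=\frac1{1+e^{k^5(s-s_k)}},\qquad
g_k(s,z)=-F_k'(s)\,c_k(z)\cos(2^kz).
\]
Direct differentiation shows that
\[
|\pa^\beta g_k(s,z)|\le e^{C_\beta k}\,c_k(z)\,e^{-k^5|s-s_k|}. \tag{5.2}
\]
On $D$, the function $U_k=F_k(s)/F_k(\sigma)$ takes values in $(0,1]$. It is tame
because $(\log F_k)'=-k^5(1-F_k)$ is tame.

For $0\le v\le1$ and $q\in\R$ put $\omega_k(v,q)=c_k(q)/c_k(q+p_kv)$. Its
logarithm is tame and is bounded by $k^2p_k\sup|\psi_k'|\to0$. So $\omega_k$ is
tame and $\frac12\le\omega_k\le2$. For $0\le u\le1$, define $v_k(u,q)\in[0,1]$ by
\[
\int_0^{v_k(u,q)}\omega_k(v,q)\,dv=u\,\overline\omega_k(q),\qquad
\overline\omega_k(q)=\int_0^1\omega_k(v,q)\,dv.
\]
By implicit differentiation $v_k$ is tame. If $|q|\le z_{k-1}$, then
$\omega_k=1$ and $v_k(u,q)=u$. Put
\[
W_k(s,\sigma,q)=p_k\,v_k(U_k,q).
\]
Then $0\le W_k\le p_k$, and $2^kW_k$ is tame. We substitute first $u=U_k$ and
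then $v=v_k(u,q)$, and obtain
\begin{align*}
\int_\sigma^\infty g_k(s,q+W_k)\,ds
&=F_k(\sigma)\int_0^1c_k(q+p_kv_k)\cos(2^kq+2\pi v_k)\,du\\
&=\frac{F_k(\sigma)c_k(q)}{\overline\omega_k(q)}\int_0^1\cos(2^kq+2\pi v)\,dv=0.
\tag{5.3}
\end{align*}

\medskip\noindent{\bf Third Step: cut-off.}
Choose tame $\chi_k\in C_0^\infty(I_k\times(-z_k,z_k))$ with $0\le\chi_k\le1$ and
\[
\chi_k(s,z)=1\quad\text{for }|s-s_k|\le\delta_k/4,\ |z|\le z_k-\delta_k/4.
\]
Put $f_k=\chi_kg_k$, $w_k^0=\chi_k(s,q)W_k$ and
\[
G_k(\sigma,q)=\int_\sigma^\infty f_k(s,q+w_k^0)\,ds.
\]
By the support of $\chi_k$,
\[
G_k(\sigma,q)=0\quad\text{unless }\sigma<-\tfrac1{k+1}\text{ and }|q|<z_k. \tag{5.4}
\]

We claim that $(G_k)$ is negligible. By (5.3), $G_k=\int_\sigma^\infty E_k\,ds$,
where
\[
E_k=f_k(s,q+w_k^0)-g_k(s,q+W_k).
\]
If $|s-s_k|\le\delta_k/4$ and $|q|\le z_k-\delta_k/3$, then $E_k=0$. If
$|q|\ge z_k-\delta_k/3$, then $c_k=e^{-k^2}$ at both $q+w_k^0$ and $q+W_k$. If
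$|s-s_k|\ge\delta_k/4$, then $e^{-k^5|s-s_k|}\le e^{-k^2}e^{-|s-s_k|}$. Thus
(5.2) and the chain rule give
\[
|\pa^\beta E_k|\le e^{C_\beta k-k^2}e^{-|s-s_k|}\quad\text{on }D.
\]
Each derivative of $G_k$ is the integral of a derivative of $E_k$ plus finitely
many derivatives of $E_k$ evaluated at $s=\sigma$. The claim follows.

\medskip\noindent{\bf Fourth Step: cancellation of the errors.}
Fix $\zeta\in C_0^\infty(\frac13,\frac23)$ with $0\le\zeta\le1$ and
$\zeta\not\equiv0$, and put
\[
\Lambda(\eta,a)=\int_0^1\cos\bigl(a+2\pi u+\eta\,\zeta(u)\sin(a+2\pi u)\bigr)du.
\]
This function is $2\pi$-periodic in $a$, and
\[
\Lambda(0,a)=0,\qquad
\pa_\eta\Lambda(0,a)=-\int_0^1\zeta(u)\sin^2(a+2\pi u)\,du<0.
\]
By the implicit function theorem there are $\rho_0>0$ and a smooth function
$\Theta(\rho,a)$ on $[-\rho_0,\rho_0]\times\R$, periodic in $a$, such that
$\Lambda(\Theta(\rho,a),a)=\rho$ and $\Theta(0,a)=0$. With the convention
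$G_{k_0-1}=0$, we define
\begin{gather*}
\eta_k(\sigma,q)=\Theta\Bigl(-\frac{k\,G_{k-1}(\sigma,q)}{F_k(\sigma)},\ 2^kq\Bigr),\\
w_k=w_k^0+2^{-k}\eta_k\,\zeta(U_k)\sin(2^kq+2\pi U_k).
\end{gather*}
By (5.4), $\sigma\le-1/k$ on the support of $G_{k-1}$, and there
$F_k(\sigma)\ge\frac12$. Hence the first argument of $\Theta$ is negligible, and
$\eta_k$ is well defined for large $k_0$. Since $\Theta(\rho,a)/\rho$ is smooth,
$(\eta_k)$ is negligible. Consequently $|w_k|\le2p_k$ and
\[
\sup_D|\pa^\beta w_k|\le2^{-k}k^{C_\beta}+e^{C_\beta k-k^2}. \tag{5.5}
\]

Consider a point at which $\eta_k\zeta(U_k)\ne0$. There $|q|<z_{k-1}$ and
$\frac16<F_k(s)<\frac23$, so that $|s-s_k|<\delta_k/4$. It follows that
$w_k^0=p_kU_k$, and that $\chi_k=c_k=1$ at both $(s,q+w_k^0)$ and $(s,q+w_k)$. At
all other points $w_k=w_k^0$. Hence $w_k$ vanishes unless $s\in I_k$ and
$|q|<z_k$, and the substitution $u=U_k$ gives
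\begin{align*}
\int_\sigma^\infty f_k(s,q+w_k)\,ds
&=G_k+F_k(\sigma)\bigl(\Lambda(\eta_k,2^kq)-\Lambda(0,2^kq)\bigr)\\
&=G_k-kG_{k-1}. \tag{5.6}
\end{align*}

Finally we put
\[
f=\sum_{k\ge k_0}\frac{f_k}{k!},\qquad w=\sum_{k\ge k_0}w_k.
\]
By (5.2) and (5.5), both series converge uniformly with all derivatives, and
$\|w\|_{C^{l+1}(D)}\to0$ as $k_0\to\infty$. The supports are as required. The
intervals $I_k$ are disjoint, so $f=f_k/k!$ and $w=w_k$ for $s\in I_k$; in
particular $f(s_k,0)>0$. By (5.6),
\[
\int_\sigma^\infty f(s,q+w)\,ds
=\sum_{k\ge k_0}\Bigl(\frac{G_k}{k!}-\frac{G_{k-1}}{(k-1)!}\Bigr)
=\lim_{k\to\infty}\frac{G_k}{k!}=0.
\]
This is (5.1), and Theorem 4 is proved.
\hfill$\square$

\section*{Appendix. Proof of Lemma 1}

We build a cross-section of the flow in the way one builds the Palm measure of a
stationary point process. Let $\mathbb P$ be the image of Lebesgue measure under
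$x\mapsto X_\cdot(x)\in C(\R;\R^n)$. Put
\[
S_r\gamma=\gamma(\cdot+r),\qquad
J_r(\gamma)=\exp\int_0^r\dv H(\gamma(q))\,dq.
\]
Then $J_{r+q}(\gamma)=J_r(\gamma)J_q(S_r\gamma)$, and (F1) says that
\[
\int G(S_r\gamma)J_r(\gamma)\,d\mathbb P=\int G\,d\mathbb P
\quad\text{for }G\ge0. \tag{A.1}
\]
In particular, almost every curve spends zero time in a given null set. Let
$E_+(\gamma)$ and $E_-(\gamma)$ be the sets of finite right and left endpoints of
the components of $\gamma^{-1}(\Om)$. Define measures $\Pi_\pm$ on curves by
\[
\int G\,d\Pi_\pm=\int\sum_{r\in E_\pm(\gamma)\cap(0,1)}
G(S_r\gamma)J_r(\gamma)\,d\mathbb P.
\]
Let $m_\pm$ be the image of $\Pi_\pm$ under $\gamma\mapsto\gamma(0)$, and let
$\mu_\pm$ be the restriction of $\mu$ to $\pa\Om_\pm$.

\medskip\noindent{\bf First Step: $m_\pm=\mu_\pm$.}
Take a finite smooth partition of unity $\chi_0,\chi_1,\dots$ on $\overline\Om$,
where $\chi_0\in C_0^\infty(\Om)$ and each other $\chi_i$ is supported in a chart
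in which $\pa\Om$ is a Lipschitz graph. Let $\delta_i(x)$ be the vertical
distance to this graph. Put
$\zeta_\ep=\chi_0+\sum_{i\ge1}\chi_i\min\{1,\delta_i/\ep\}$ in $\Om$, and
$\zeta_\ep=0$ outside $\Om$. This function is Lipschitz, and it equals $1$ on any
given compact subset of $\Om$ for small $\ep$. Up to a bounded term which tends
to zero pointwise,
$\nabla\zeta_\ep=\ep^{-1}\sum_i\chi_i1_{\{\delta_i<\ep\}}\nabla\delta_i$ in
$\Om$. A $BV$ function attains its trace in $L^1$ along vertical translates of
the graph. Hence, with $v^\pm=\max\{\pm v,0\}$, we have for continuous $\phi\ge0$
\[
\limsup_{\ep\to0}\int\phi\,(H\cdot\nabla\zeta_\ep)^\mp dx
\le\int\phi\,d\mu_\pm. \tag{A.2}
\]

If $r\in E_+(\gamma)$ and $\delta>0$ is small, then $\zeta_\ep\circ\gamma$ drops
from $1$ to $0$ on $[r-\delta,r]$ for all small $\ep$. It rises in the same way
after a point of $E_-(\gamma)$. Applying this to any finite set of endpoints, we
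get for $\mathbb P$-a.e.\ $\gamma$
\[
\sum_{r\in E_\pm(\gamma)\cap(0,1)}\phi(\gamma(r))J_r(\gamma)
\le\liminf_{\ep\to0}\int_0^1
\bigl(\phi\,(H\cdot\nabla\zeta_\ep)^\mp\bigr)(\gamma(r))J_r(\gamma)\,dr,
\]
where $\ep$ runs through a sequence. Fatou's lemma, (A.1) and (A.2) give
$m_\pm\le\mu_\pm$. In particular $\Pi_\pm$ are finite.

For $\phi\in C^1(\R^n)$, the derivative of $\phi(\gamma(r))J_r(\gamma)$ is
$\dv(\phi H)(\gamma(r))J_r(\gamma)$. We integrate it over
$\gamma^{-1}(\Om)\cap(0,1)$ and then with respect to $\mathbb P$. The terms from
$r=0$ and $r=1$ cancel by (A.1), and we find
\[
\int\phi\,d(m_+-m_-)=\int_\Om\dv(\phi H)\,dx=\int\phi\,d(\mu_+-\mu_-).
\]
Since $m_\pm\le\mu_\pm$ and $\mu_+\perp\mu_-$, it follows that $m_\pm=\mu_\pm$.

\medskip\noindent{\bf Second Step: change of variables.}
For $G\ge0$ we have
\[
\int\sum_{r\in E_+(\gamma)}G(S_r\gamma,r)J_r(\gamma)\,d\mathbb P
=\int\!\!\int_\R G(\gamma,r)\,dr\,d\Pi_+. \tag{A.3}
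\]
Indeed, take $G=1_{\mathcal A}(\gamma)1_I(r)$. By (A.1), the left-hand side is a
translation invariant measure in $I$, and its value for $I=(0,1)$ is
$\Pi_+(\mathcal A)<\infty$.

Put $\ell(\gamma)=\sup\{s\ge0;\ \gamma((-s,0))\subset\Om\}$, which is positive
$\Pi_+$-a.e. We apply (A.3) to
$1_{\{0<r<\ell(\gamma)\}}G(S_{-r}\gamma)J_{-r}(\gamma)$. On the left-hand side,
only the first exit of a curve with $\gamma(0)\in\Om$ contributes. Therefore
\[
\int_{\{s_+<\infty\}}G(X_\cdot(x))\,dx
=\int\!\!\int_0^{\ell(\gamma)}G(S_{-s}\gamma)J_{-s}(\gamma)\,ds\,d\Pi_+. \tag{A.4}
\]
Next, an interval of length $1$ contains at most $1+\delta^{-1}$ right endpoints
of components longer than $\delta$. So (A.3), applied to
$1_{\{\ell(\gamma)>\delta\}}1_{(c,c+1)}(-r)g(\gamma(-r))$ with $g\ge0$ and
$c\in\R$, yields
\[
\int_{\{\ell>\delta\}}\int_c^{c+1}g(\gamma(r))\,dr\,d\Pi_+
\le(1+\delta^{-1})e^{M(|c|+1)}\int_{\R^n}g\,dx. \tag{A.5}
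\]

\medskip\noindent{\bf Third Step: the exit point determines the past.}
By the First Step, we can disintegrate $\Pi_+=\int\Pi_b\,d\mu_+(b)$ into
probability measures $\Pi_b$ on curves with $\gamma(0)=b$. Consider triples
$(\gamma_1,\gamma_2,r)$ with the measure
$\bigl(\int\Pi_b\otimes\Pi_b\,d\mu_+\bigr)\otimes dr$, restricted to
$\ell(\gamma_1),\ell(\gamma_2)>\delta$ and $0<r<1$. Let $\gamma_3$ equal
$\gamma_1$ on $(-\infty,0]$ and $\gamma_2$ on $[0,\infty)$. It is again an
integral curve of $H$.

By (A.5), the image measures under $S_r\gamma_2$ and $S_r\gamma_3$ both satisfy
the hypotheses of (F2). These two curves have the same value at time $0$, so they
coincide for almost every triple. Letting $\delta\to0$, we see that for
$\mu_+$-a.e.\ $b$, $\Pi_b$-almost all curves agree on $(-\infty,0]$.

Let $\Phi(b,s)$ and $\ell(b)$ be the common values of $\gamma(-s)$ and
$\ell(\gamma)$. They are measurable, being integrals with respect to $\Pi_b$.
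Formula (A.4) with $G(\gamma)=g(\gamma(0))$ is (2.1). The same formula with the
indicator function of $\{\gamma\ne X_\cdot(\gamma(0))\}$ gives (2.2).
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{1} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector
fields, Invent. Math. {\bf 158} (2004), 227--260.

\bibitem{2} L. Ambrosio and G. Crippa, Continuity equations and ODE flows with
non-smooth velocity, Proc. Roy. Soc. Edinburgh Sect. A {\bf 144} (2014),
1191--1244.

\bibitem{3} L. Arlotti, J. Banasiak and B. Lods, A new approach to transport
equations associated to a regular field: trace results and well-posedness,
Mediterr. J. Math. {\bf 6} (2009), 367--402.

\bibitem{4} S.P. Belinskij, On one of the inverse problems for linear symmetrical
$t$-hyperbolic systems with $n+1$ independent variables, Diff. Equ. {\bf 12}
(1976), 15--23.

\bibitem{5} S. Bianchini and P. Bonicatto, A uniqueness result for the
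decomposition of vector fields in $\R^d$, Invent. Math. {\bf 220} (2020),
255--393.

\bibitem{6} J. Boman, An example of non-uniqueness for a generalized Radon
transform, J. Anal. Math. {\bf 61} (1993), 395--401.

\bibitem{7} A.L. Bukhgeim and M.V. Klibanov, Global uniqueness of a class of
multidimensional inverse problems, Soviet Math. Dokl. {\bf 24} (1981), 244--247.

\bibitem{8} P. Cannarsa, G. Floridia, F. G\"olgeleyen and M. Yamamoto, Inverse
coefficient problems for a transport equation by local Carleman estimate, Inverse
Problems {\bf 35} (2019), 105013.

\bibitem{9} P. Cannarsa, G. Floridia and M. Yamamoto, Carleman estimate with
piecewise weight and applications to inverse problems for first-order transport
equations, arXiv:2507.17675 (2025).

\bibitem{10} G. Crippa, C. Donadello and L.V. Spinolo, Initial-boundary value
problems for continuity equations with $BV$ coefficients, J. Math. Pures Appl.
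{\bf 102} (2014), 79--98.

\bibitem{11} G. Floridia and H. Takase, Inverse problems for first-order
hyperbolic equations with time-dependent coefficients, J. Differential Equations
{\bf 305} (2021), 45--71.

\bibitem{12} G. Floridia and H. Takase, Local H\"older stabilities for inverse
problems of first-order hyperbolic equations, arXiv:2207.10344 (2022).

\bibitem{13} A.V. Fursikov and O.Yu. Imanuvilov, Controllability of Evolution
Equations, Lecture Notes Series 34, Seoul National University, Seoul, 1996.

\bibitem{14} P. Gaitan and H. Ouzzane, Inverse problem for a free transport
equation using Carleman estimates, Appl. Anal. {\bf 93} (2014), 1073--1086.

\bibitem{15} F. G\"olgeleyen and M. Yamamoto, Stability for some inverse problems
for transport equations, SIAM J. Math. Anal. {\bf 48} (2016), 2319--2344;
arXiv:1508.07549.

\bibitem{16} L. H\"ormander, Linear Partial Differential Operators,
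Springer-Verlag, Berlin, 1963.

\bibitem{17} M.V. Klibanov and S.E. Pamyatnykh, Global uniqueness for a
coefficient inverse problem for the non-stationary transport equation via
Carleman estimate, J. Math. Anal. Appl. {\bf 343} (2008), 352--365.

\bibitem{18} R.-Y. Lai and Q. Li, Parameter reconstruction for general transport
equation, SIAM J. Math. Anal. {\bf 52} (2020), 2734--2758.

\bibitem{19} M. Machida and M. Yamamoto, Global Lipschitz stability in
determining coefficients of the radiative transport equation, Inverse Problems
{\bf 30} (2014), 035010.

\bibitem{20} V.G. Romanov, Inverse Problems of Mathematical Physics, VNU Science
Press, Utrecht, 1987.

\end{thebibliography}
\end{document}
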